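# The neutron–proton difference of the trace anomaly contribution to the nucleon mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vector meson dominance analysis has suggested that the trace anomaly contributions $M_a$ of the neutron and the proton are close. We calculate their difference in QCD+QED without that model. At leading order in the chiral expansion we derive the complete two-pion spectral function of the difference. It includes a two-loop Coulomb term that is numerically as important as the one-loop term. The spectral function has no free parameter and is positive, so the neutron has the larger anomaly density in the pion cloud. At this order the fourth radial moments differ by 1.6%. The integrated difference has the opposite sign. With published inputs and estimates of three small quark-mass derivatives, we find $M_a^n-M_a^p=-0.19(6)$ MeV. The anomaly fractions of the two nucleons then differ by $-0.051(7)$ percentage points, an uncertainty about forty times smaller than that of the best photoproduction extraction.

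## I. INTRODUCTION

Most of the nucleon mass is generated by the strong interaction. Ji used the energy-momentum tensor $T^{\mu\nu}$ to divide it into quark energy, gluon energy, quark mass and trace anomaly terms [1],

$$M_N=M_q+M_g+M_m+M_a,\qquad M_a=\tfrac14(1-b)M_N. \tag{1}$$

We take $bM_N=\sigma_u+\sigma_d+\sigma_s$, with $\sigma_q=\langle N|m_q\bar qq|N\rangle$ for a unit-normalized state at rest. Then $4M_a$ is the expectation value of the renormalization-group invariant operator

$$\Theta=T^\mu{}_\mu-\sum_{q=u,d,s}m_q\bar qq . \tag{2}$$

Whether $M_a$ should be regarded as a separate form of energy is debated [2], but this matrix element is unambiguous.

In the isospin limit, lattice QCD and the $\sigma$ terms give $M_a/M_N\approx22$–$23\%$ [3–5]. The spatial distribution of the trace has been studied on the lattice [6], with dispersion relations [7] and in chiral perturbation theory [8].

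Much less is known about how the two nucleons differ. Wang and Bu [9] made the first extraction for the neutron, from light vector meson photoproduction in the vector meson dominance (VMD) model. They obtained fractions between 1.4% and 7.9%, depending on the meson, and concluded that the proton and neutron values are close. They could resolve neither the size nor the sign of the difference. Interest in the question has grown since CLAS12 measured $J/\psi$ photoproduction on the bound neutron [10].

The closest theoretical results are the following.

- The scalar couplings of Refs. [11,12] imply that, at lowest order, $4(M_a^n-M_a^p)$ equals the electromagnetic part of $M_n-M_p$. The same scaling is used in studies of varying fundamental constants [13].
- Meißner, Steininger and Müller included virtual photons in the nucleon mass and scalar form factor at one loop [14,15].
- The chiral logarithm in the strong part of $M_n-M_p$ was studied on the lattice in Ref. [16].
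- Electromagnetic effects on the proton and neutron $D$ form factors were examined in a classical model [17].

Our first purpose is to derive the difference of the anomaly densities of the two nucleons. A one-loop calculation misses almost half of the effect, because the Coulomb energy $\alpha m_\pi\approx1.0$ MeV of a cloud pion is comparable to $M_n-M_p$. We calculate this two-loop term, for which we know of no earlier result. Our second purpose is to determine $M_a^n-M_a^p$ including the corrections to the lowest-order relation.

Section II contains the derivation, Sec. III the numerical results, and Sec. IV a summary.

## II. FORMALISM

For any quantity $X$ we write $\Delta X=X^n-X^p$. The expectation value of $T^\mu{}_\mu$ is $M_N$, and the Feynman–Hellmann theorem gives $\sigma_q=m_q\partial M_N/\partial m_q$. Therefore, in QCD+QED,

$$4M_a=(1-D)M_N,\qquad D=\sum_{q=u,d,s}m_q\frac{\partial}{\partial m_q}. \tag{3}$$

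To first order in isospin breaking,

$$\delta\equiv M_n-M_p=\delta_m+\delta_\gamma,\qquad \delta_m=(m_d-m_u)\,g_S . \tag{4}$$

Here $g_S$ is the isovector scalar charge and $\delta_\gamma$ is the $O(\alpha)$ term. Both depend on $\hat m=(m_u+m_d)/2$ and $m_s$. Since $(1-D)(m_d-m_u)=0$,

$$4\Delta M_a=\delta_\gamma(1-\eta_\gamma)-\delta_m\eta_m,\qquad \eta_m=D\ln g_S,\quad \eta_\gamma=D\ln|\delta_\gamma| . \tag{5}$$

Equation (5) holds to all orders in $\hat m$ and $m_s$. Its corrections are of order $\alpha^2$, $\alpha(m_d-m_u)$ and $(m_d-m_u)^3$. Setting $\eta_m=\eta_\gamma=0$ gives the lowest-order relation mentioned above.

We now turn to the density $\theta(r)=\langle N|\Theta(\mathbf r)|N\rangle$ around a nucleon at the origin, normalized by $\int d^3r\,\theta=4M_a$. Let $m$, $F$ and $g$ be the pion mass, the pion decay constant and the nucleon axial coupling. We count $\delta_m$, $\delta_\gamma$ and $\alpha m$ as quantities of the same size, and work to first order in them. We keep the leading order in $m/\Lambda$, where $\Lambda$ is a hadronic scale. The nucleon is then static. Recoil, the nucleon charge radius, isospin-violating $\pi N$ couplings, the $\Delta(1232)$ and $\pi\pi$ rescattering are all suppressed by at least one power of $m/\Lambda$.

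The photon is simple to treat in this limit. In Coulomb gauge the charge density is $\frac12\delta^3(\mathbf r)+\rho_3(\mathbf r)$, where $\rho_3$ is the isospin density of the nucleon and the pions. The spatial current is purely isovector. Charge symmetry reverses the sign of $\rho_3$ and of this current. Hence the $\rho_3\rho_3$ interaction and transverse photon exchange, including the pion mass splitting they generate, affect $p$ and $n$ equally. Only the cross term distinguishes the two nucleons. It acts on $\rho_3$ as an external potential

$$V(r)=\frac{\alpha}{2r}. \tag{6}$$

The leading chiral Lagrangian contains the coupling $(g/2F)\,\tau^a\boldsymbol\sigma\cdot\nabla\pi^a$ and the Weinberg–Tomozawa vertex. The local isospin-odd terms are [14]

$$\mathcal L_{\rm odd}=\frac{\delta_m}{2}N^\dagger\Big[\tau_3-\frac{\pi_3\,\boldsymbol\tau\cdot\boldsymbol\pi}{2F^2}\Big]N+\frac{\delta_\gamma}{2}N^\dagger\Big[\tau_3-\frac{\boldsymbol\pi^2\tau_3-\pi_3\,\boldsymbol\tau\cdot\boldsymbol\pi}{2F^2}\Big]N . \tag{7}$$

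The action of $V$ at the position of the nucleon has the form of the second operator and is absorbed in it.

For $r>0$ only the pionic part of $\Theta$ contributes, since the photonic anomaly first has a long-range matrix element at $O(\alpha^2)$. The leading pionic operators are [18]

$$T^\mu{}_\mu=-(D_\mu\boldsymbol\pi)^2+2m^2\boldsymbol\pi^2,\qquad m_u\bar uu+m_d\bar dd=\tfrac12m^2\boldsymbol\pi^2,$$

$$m_s\bar ss=d_F\big[m^2\boldsymbol\pi^2-(D_\mu\boldsymbol\pi)^2\big]+\tfrac12d_B\,m^2\boldsymbol\pi^2 .$$

Here $D_\mu$ is the electromagnetic covariant derivative. The coefficients $d_F=\partial\ln F/\partial\ln m_s\simeq0.09$ and $d_B=\partial\ln m^2/\partial\ln m_s$ are small by the OZI rule. The equation of motion gives $(D_\mu\boldsymbol\pi)^2=\frac12\Box\boldsymbol\pi^2+m^2\boldsymbol\pi^2$, also in the presence of $V$. Therefore

$$\theta(r)=\tfrac12\big[(1-d_F)\nabla^2+(1-d_B)m^2\big]\Phi(r),\qquad \Phi(r)=\langle N|\boldsymbol\pi^2(\mathbf r)|N\rangle , \tag{8}$$

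with the vacuum value subtracted.

To find $\Phi$, let $\tau=+1$ for the proton and $\tau=-1$ for the neutron. To first order in $\alpha$, the Green function of a pion with energy $E$ and charge $q$ satisfies

$$\Big(-\nabla^2+\kappa^2-\frac{2\kappa\nu}{r}\Big)G^q(\mathbf r,\mathbf r')=\delta^3(\mathbf r-\mathbf r'),\qquad \kappa^2=m^2-E^2,\quad \nu=-\frac{q\alpha E}{2\kappa}. \tag{9}$$

The nucleon self-energy at order $1/F^2$ is

$$\Sigma_\tau=\int\frac{dE}{2\pi i}\left\{-\frac{g^2}{4F^2}\nabla\!\cdot\!\nabla'\Big[\frac{G^0}{E}+\frac{2G^\tau}{E+\tau\delta}\Big]+\frac{(E+\tau\delta_\gamma)\,G^\tau}{2F^2}+\frac{\tau\delta_m\,G^0}{4F^2}\right\}_{\mathbf r=\mathbf r'=0}. \tag{10}$$

The contour is a vertical line with $|\delta|<{\rm Re}\,E<m$. The first term describes emission and reabsorption of a neutral or charged pion. The term $EG^\tau$ is the Weinberg–Tomozawa tadpole, and the remaining terms are the tadpoles of Eq. (7).

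Adding $\frac12 j(\mathbf r)\boldsymbol\pi^2$ to the Hamiltonian density changes $G$ by $-GjG$, and $\Phi=2\,\delta\Sigma/\delta j$. We therefore need $G(\mathbf r,0)=u_0(r)$ and the $P$-wave part $\nabla'G(\mathbf r,\mathbf r')|_{\mathbf r'=0}=\hat{\mathbf r}\,u_1(r)$. These are the decaying Coulomb solutions that behave as $1/(4\pi r^{l+1})$ at the origin:

$$u_l(r)=\frac{(2\kappa)^{2l+1}r^l}{4\pi(l+1)}\int_0^\infty ds\;e^{-\kappa r(1+2s)}\,s^{\,l-\nu}(1+s)^{l+\nu},\qquad l=0,1. \tag{11}$$

At $\nu=0$ they reduce to $u_0=e^{-\kappa r}/(4\pi r)$ and $u_1=(1+\kappa r)e^{-\kappa r}/(4\pi r^2)$. To the required order,

$$\Phi_\tau=\frac1{F^2}\int\frac{dE}{2\pi i}\left\{\frac{g^2u_1^2|_{\nu=0}}{2E}+\frac{g^2u_1^2}{E+\tau\delta}-\Big[E+\tau\delta_\gamma+\frac{\tau\delta_m}{2}\Big]u_0^2\right\}, \tag{12}$$

where $\nu$ is evaluated at $q=\tau$. In the isospin limit only half the residue at $E=0$ survives, giving

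$$\Phi_0(r)=\frac{3g^2}{4F^2}\,\frac{(1+mr)^2e^{-2mr}}{16\pi^2r^4}. \tag{13}$$

We expand Eq. (12) to first order in $\delta$ and $\nu$. The double pole $-\tau\delta/E^2$ is integrated by parts using $\partial_E=-(E/\kappa)\partial_\kappa$. No pole then remains, and we can set $E=i\omega$. The result is

$$\Delta\Phi=\frac1{F^2}\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\left[(\delta_m+2\delta_\gamma)u_0^2-\frac{2g^2\delta}{\kappa}\,\partial_\kappa u_1^2+\frac{\alpha}{\kappa}\,\partial_\nu\big(\omega^2u_0^2+g^2u_1^2\big)\right]_{\nu=0}. \tag{14}$$

The integral converges for every $r>0$.

Each function in Eq. (14) can be written as $(16\pi^2r)^{-1}\int_{2\kappa}^\infty d\mu\,e^{-\mu r}w(\mu)$. Put $\mu=2\kappa(1+s)$ in Eq. (11) and define $\ell=-\ln(1-2\kappa/\mu)$. The weights $w$ are

$$\begin{aligned}
u_0^2&:\ \ 1, &\qquad -\kappa^{-1}\partial_\kappa u_1^2&:\ \ 2+2\kappa\,\delta_D(\mu-2\kappa),\\
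\partial_\nu u_0^2&:\ \ 2\ell, & \partial_\nu u_1^2&:\ \ (\mu^2-2\kappa^2)\,\ell-2\kappa^2 .
\end{aligned} \tag{15}$$

The Dirac function $\delta_D$ is included with full weight. The last entry equals $(1+\kappa\partial_\mu)[\mu(\mu-2\kappa)\ell]$, which arises when the factor $1+\kappa r$ in $u_1$ is integrated by parts.

Exchanging the $\omega$ and $\mu$ integrals and setting $t=\mu^2$ gives our main formula:

$$\Delta\theta(r)=\frac1{8\pi^2r}\int_{4m^2}^\infty dt\,\big[(1-d_F)t+(1-d_B)m^2\big]\,\rho(t)\,e^{-\sqrt t\,r}, \tag{16}$$

$$\rho(t)=\frac1{16\pi F^2}\left\{Cv+\frac{8g^2\delta\,m^2}{t\,v}+\frac{\alpha}{\sqrt t}\int_{-k}^{k}\frac{d\omega}{\kappa}\Big[2\omega^2\ell+g^2\big((t-2\kappa^2)\ell-2\kappa^2\big)\Big]\right\}. \tag{17}$$

Here

$$v=\sqrt{1-4m^2/t},\qquad k=\tfrac12v\sqrt t,\qquad \kappa=\sqrt{m^2+\omega^2},\qquad C=(1+6g^2)\,\delta+\delta_\gamma . \tag{18}$$

The function $\rho$ is the imaginary part of the Fourier transform of $\Delta\Phi$. Its first two terms belong to the one-loop order studied in Ref. [15]. The third is the two-loop Coulomb term.

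Every term in Eq. (17) is positive. The first is positive for any $\delta_\gamma>-13.9$ MeV, and the second because $M_n>M_p$. For the third, put $y=2\kappa/\sqrt t\in(0,1)$. Since $\ell\ge y$ and $1-y^2/2\ge\frac12$,

$$(t-2\kappa^2)\ell-2\kappa^2=t\Big[\big(1-\tfrac{y^2}{2}\big)\ell-\tfrac{y^2}{2}\Big]\ge\tfrac t2\,y(1-y)>0 . \tag{19}$$

As $d_F,d_B<1$, the leading-order density therefore satisfies

$$\theta^n(r)>\theta^p(r)\qquad\text{for all }r>0 . \tag{20}$$

Physically this applies in the pion cloud, $r\gtrsim1/m$. The $\pi^-p$ component of the neutron is favored over the $\pi^+n$ component of the proton both by the nucleon mass difference and by the Coulomb potential.

The radial moments can be found in closed form. A weight $w$ in Eq. (15) gives

$$\int d^3r\,r^n(\cdots)=\frac{(n+1)!}{4\pi(2\kappa)^{n+1}}\int_0^1dy\,y^n\,w,\qquad \int_0^1dy\,y^j\ell=\frac1{j+1}\sum_{i=1}^{j+1}\frac1i . \tag{21}$$

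For $n=2$ and $n=4$, the moments of $\partial_\nu u_0^2$ are $11/(48\pi\kappa^3)$ and $137/(160\pi\kappa^5)$. Those of $\partial_\nu u_1^2$ are $19/(48\pi\kappa)$ and $509/(480\pi\kappa^3)$. The remaining integrals are elementary:

$$\begin{aligned}
\int d^3r\,r^2\Delta\Phi&=\frac{C+4g^2\delta}{(4\pi F)^2m^2}+\frac{\alpha\,(11+38g^2)}{192\pi F^2m},\\
\int d^3r\,r^4\Delta\Phi&=\frac{2C+16g^2\delta}{(4\pi F)^2m^4}+\frac{\alpha\,(411+2036g^2)}{7680\pi F^2m^3}.
\end{aligned} \tag{22}$$

By Eq. (8), the fourth moment of $\theta$ is $10(1-d_F)$ times the second moment of $\Phi$, plus $(1-d_B)m^2/2$ times its fourth moment. For $d_F=d_B=0$,

$$\int d^3r\,r^4\Delta\theta=\frac{11C+48g^2\delta}{(4\pi F)^2m^2}+\frac{\alpha\,(9211+32436g^2)}{15360\pi F^2m},\qquad \int d^3r\,r^4\theta_0=\frac{321g^2}{128\pi F^2m}, \tag{23}$$

where $\theta_0$ follows from Eq. (13). This is the lowest even moment that needs no counterterm.

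The zeroth moment of $\Delta\Phi$ fixes the nonanalytic pion mass dependence of $\delta$, through $\partial\delta/\partial m^2=\frac12\int d^3r\,\Delta\Phi$. The one-loop terms behave as $C/(32\pi^3F^2r^3)$ at small $r$ and produce a logarithm. For the Coulomb term, Eq. (21) with $n=0$ gives

$$\frac{\alpha}{F^2}\int\frac{d\omega}{2\pi}\Big[\frac{\omega^2}{4\pi\kappa^2}-\frac{g^2}{2\pi}\ln\kappa\Big]\;\longrightarrow\;-\frac{\alpha(1+2g^2)\,m}{8\pi F^2},$$

where we have dropped terms analytic in $m^2$. Hence

$$\delta(m)=\delta(0)+\frac{m^2}{(4\pi F)^2}\Big[c(\lambda)-\frac C2\ln\frac{m^2}{\lambda^2}\Big]-\frac{\alpha(1+2g^2)\,m^3}{24\pi F^2}, \tag{24}$$

with a counterterm $c(\lambda)$ at the scale $\lambda$.

We have checked the calculation in three ways.

1. A constant potential $V_0$ is a pure gauge. It replaces $E$ by $E-\tau V_0$ in $G^\tau$ and gives $\delta=\delta_\gamma=-V_0$. A shift of the contour then removes $V_0$ from Eq. (10), as required.

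2. The part of $C/2$ proportional to $\delta_m$ is $(3g^2+\frac12)\delta_m$. This reproduces the known pion–nucleon logarithm in Eq. (20) of Ref. [16], where the decay constant is $\sqrt2F$.

3. The $m^3$ term follows independently from the known spectral function [19]
$${\rm Im}(G_E^p-G_E^n)=\frac{v\,[\,t-4m^2+g^2(5t-8m^2)\,]}{96\pi F^2}.$$
The energy of this charge distribution in the potential $V$ contributes $(\alpha/2\pi)\int dt\,t^{-1/2}\,{\rm Im}(G_E^p-G_E^n)$ to $M_p-M_n$. The nonanalytic parts of $\int dt\,v\,t^{1/2}$ and $\int dt\,v\,t^{-1/2}$ are $0$ and $-2\pi m$. This gives $+\alpha(1+2g^2)m^3/(24\pi F^2)$, in agreement with Eq. (24).

## III. RESULT AND DISCUSSION

The inputs are listed in Table I. The electromagnetic splitting is the recent Cottingham evaluation of Cao, Dai and Guo [20].

**Table I.** Input parameters.

| $m$ (MeV) | $F$ (MeV) | $g$ | $\delta$ (MeV) | $\delta_\gamma$ (MeV) | $\delta_m$ (MeV) |
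|---|---|---|---|---|---|
| 139.57 | 92.2 | 1.275 | 1.2933 | $-0.75^{+0.04}_{-0.02}$ | 2.04 |

These values give $C=13.16$ MeV. Equation (23) then yields

$$\int d^3r\,r^4\Delta\theta=(14.2+12.0)\ {\rm MeV\,fm^4},\qquad \frac{\int d^3r\,r^4\Delta\theta}{\int d^3r\,r^4\theta_0}=+1.6\% . \tag{25}$$

The second number in the sum is the Coulomb term, which supplies 46% of the total. Changing $\delta_\gamma$ by 0.25 MeV changes the result by less than 1% of its value. The coefficients $d_F$ and $d_B$ nearly cancel in the ratio. Equation (25) is a leading-order prediction. The $\Delta(1232)$ lies only about $2m$ above the nucleon, so higher orders could change it by as much as one half.

For the integrated difference we need the slopes in Eq. (5). We split each into light and strange parts, $\eta=\eta^l+\eta^s$.

The slope $\eta_m^l$ can be obtained from lattice data. According to Eq. (24), the curvature of $g_S$ in $m^2$ is fixed. Eliminating the counterterm between two pion masses $m_1$ and $m_2$ gives, at one loop,

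$$\eta_m^l(m_1)=\frac{R-1}{z-1}+\Big(3g^2+\frac12\Big)\frac{m_1^2}{(4\pi F)^2}\Big[\frac{z\ln z}{z-1}-1\Big], \tag{26}$$

where $z=m_2^2/m_1^2$ and $R=g_S(m_2)/g_S(m_1)$. Table II applies this to three large-volume CLQCD ensembles [21]. We adopt $\eta_m^l=0.05(5)$. The error is chosen to cover both values, differences in volume and lattice spacing, and even a complete absence of curvature.

**Table II.** Scalar charges from Ref. [21], and the slope at $m_1=134.5$ MeV from Eq. (26), with errors propagated from $g_S$.

| Ensemble | $m$ (MeV) | $g_S$ | $\eta_m^l$ |
|---|---|---|---|
| C64P14 | 134.5 | 1.111(27) | reference point |
| C48P23 | 225.6 | 1.107(19) | 0.042(16) |
| F48P30 | 303.4 | 1.091(17) | 0.070(7) |

The other three slopes are estimates. For $\eta_\gamma^l$ the counterterm in Eq. (24) is unknown, so we use the fact that $\delta_\gamma$ is dominated by the elastic term [20]. This term scales roughly as $(r_S^2+r_V^2)^{-1/2}$, where the isoscalar and isovector charge radii satisfy $r_S^2+r_V^2=2r_p^2=1.41$ fm². The leading chiral logarithm gives $\partial r_V^2/\partial\ln m^2=-(1+5g^2)/(4\pi F)^2=-0.265$ fm². Hence $\eta_\gamma^l\approx0.09$, and we take $0.1(1)$.

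The strange slopes violate the OZI rule and, to our knowledge, have not been determined. The analogous slopes of $M_N$ and $F$ are about 0.05 and 0.09. We therefore take $\eta_m^s=0.0(1)$ and $\eta_\gamma^s=0.0(1)$.

Equation (5) now gives

$$M_a^n-M_a^p=-0.19\,(1)_{\delta_\gamma}(3)_{\rm light}(5)_{\rm strange}\ {\rm MeV}=-0.19(6)\ {\rm MeV}. \tag{27}$$

The two light-quark corrections are $+0.02$ MeV from $\eta_\gamma^l$ and $-0.03$ MeV from $\eta_m^l$. They nearly cancel, so the result stays close to the lowest-order value $\delta_\gamma/4$. Using $\delta_\gamma=-0.58$ MeV [22] or $-1.00$ MeV [23] instead gives $-0.15$ or $-0.25$ MeV. Reversing the sign would require $\eta_m<-0.33$.

The overall size of $M_a^n$ follows in the standard way [4]. We use $\sigma_u^n+\sigma_d^n=56.4(3.5)$ MeV [12] and $\sigma_s=44.9(6.4)$ MeV [24], which give $M_a^n=209.6(1.8)$ MeV. The newer $\sigma$ terms of Ref. [5] give $207(5)$ MeV. The difference of the anomaly fractions is

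$$\frac{M_a^n}{M_n}-\frac{M_a^p}{M_p}=\frac{\Delta M_a-(M_a/M_N)\,\delta}{M_N}=-5.1(7)\times10^{-4}. \tag{28}$$

**Table III.** Comparison with the VMD extraction [9]. For the VMD differences, the proton and neutron errors are added in quadrature.

| Method | $M_a^n/M_n$ (%) | Neutron minus proton (percentage points) |
|---|---|---|
| VMD, $\rho$ | $1.50(22)$ | $+0.97(27)$ |
| VMD, $\omega$ | $1.43^{+0.58}_{-0.33}$ | $-0.04^{+0.75}_{-0.58}$ |
| VMD, $\phi$ | $7.89^{+1.74}_{-4.61}$ | $+4.3^{+1.9}_{-4.7}$ |
| This work | $22.3(2)$ | $-0.051(7)$ |

Table III shows that the two nucleons are much closer than the VMD extraction could establish. The $\rho$ value of the difference lies almost four of its standard deviations from Eq. (28), and all three VMD fractions lie far below the $\sigma$-term value. We attribute this to the use of a small-dipole amplitude for light mesons.

Finally, Eqs. (20) and (27) have opposite signs. The neutron has more anomaly density than the proton in the cloud but less in total, so $\Delta\theta$ must be negative somewhere in the core. The relative difference is $-0.09\%$ in the zeroth moment and $+1.6\%$ in the fourth.

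## IV. SUMMARY

We have calculated how the trace anomaly contribution of the neutron differs from that of the proton. Equations (16) and (17) give the difference of the densities at leading chiral order, including the Coulomb interaction of the pion cloud. They show that the neutron has the larger density in the cloud. They also yield the fourth moment in closed form and the $\alpha m_\pi^3$ term of the mass splitting. None of these results involves a fit or a model of meson production.

For the integrated contribution we find $M_a^n-M_a^p=-0.19(6)$ MeV, with anomaly fractions that differ by $-0.051(7)$ percentage points. The relation behind this number, Eq. (5), is exact to first order in isospin breaking. The quoted uncertainty rests partly on estimates, the most important being the strange-quark mass dependence of $g_S$. A lattice calculation of $g_S$ at two strange sea masses would replace that estimate by a determination.

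Our results apply at small momentum transfer. They do not predict the cross-section ratio in the near-threshold kinematics of Ref. [10], where $|t|$ is of order 1 GeV² or more. They do provide a constraint that any extrapolation of neutron and proton data to $t=0$ should satisfy.

## References

[1] X. Ji, Phys. Rev. Lett. **74**, 1071 (1995); Phys. Rev. D **52**, 271 (1995).

[2] A. Metz, B. Pasquini and S. Rodini, arXiv:2006.11171.

[3] Y.-B. Yang *et al.*, Phys. Rev. Lett. **121**, 212001 (2018).

[4] M. Hoferichter and J. Ruiz de Elvira, arXiv:2506.23902.

[5] C. Alexandrou *et al.*, arXiv:2611.14103.

[6] B. Wang *et al.* ($\chi$QCD), arXiv:2401.05496.

[7] X.-H. Cao, F.-K. Guo, Q.-Z. Li and D.-L. Yao, arXiv:2411.13398.

[8] H. Alharazin, D. Djukanovic, J. Gegelia and M. V. Polyakov, arXiv:2006.05890.

[9] X.-Y. Wang and J. Bu, arXiv:2402.05354.

[10] R. Tyson *et al.*, arXiv:2609.03579.

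[11] A. Crivellin, M. Hoferichter and M. Procura, Phys. Rev. D **89**, 054021 (2014).

[12] M. Hoferichter, J. Ruiz de Elvira, B. Kubis and U.-G. Meißner, Phys. Lett. B **843**, 138001 (2023).

[13] T. Damour and J. F. Donoghue, Phys. Rev. D **82**, 084033 (2010).

[14] U.-G. Meißner and S. Steininger, Phys. Lett. B **419**, 403 (1998).

[15] G. Müller and U.-G. Meißner, Nucl. Phys. B **556**, 265 (1999).

[16] D. A. Brantley *et al.*, arXiv:1612.07733.

[17] A. Mejia and P. Schweitzer, arXiv:2511.21916.

[18] J. F. Donoghue, J. Gasser and H. Leutwyler, Nucl. Phys. B **343**, 341 (1990).

[19] V. Bernard, N. Kaiser and U.-G. Meißner, Nucl. Phys. A **611**, 429 (1996).

[20] X.-H. Cao, L.-Y. Dai and F.-K. Guo, arXiv:2609.15154.

[21] J.-H. Wang *et al.* (CLQCD), arXiv:2511.02326.

[22] J. Gasser, H. Leutwyler and A. Rusetsky, Phys. Lett. B **814**, 136087 (2021).

[23] S. Borsanyi *et al.*, Science **347**, 1452 (2015).

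[24] Y. Aoki *et al.* (FLAG), arXiv:2411.04268.
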